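# Characterising and Deciding Blackwell Approachability of Polyhedral Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a repeated game with vector payoffs, a target set is *approachable* if one player can drive the average payoff towards it, whatever the opponent does. Geometric characterisations of this property are classical. To our knowledge, however, it was not known whether the property is decidable for non-convex targets, and its exact complexity was not known even for polytopes. We settle both questions. First, we exhibit a fixed game with seven-dimensional payoffs and two opponent actions in which approachability of a finite union of rational polytopes is $\Pi^0_1$-complete, and hence undecidable. Weak approachability is undecidable as well. Second, we show that approachability of a single polytope is $\forall\mathbb R$-complete in general, and coNP-complete in every fixed dimension $d\ge2$.

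**Keywords:** approachability, repeated games, mean payoff, polyhedra, undecidability

## 1 Introduction

*Repeated games with vector payoffs* model an agent who must control several long-run averages at once. Blackwell [2] called a set *approachable* if the agent can force the average payoff to converge to it. This notion underlies much of the theory of regret minimisation, calibration and repeated games with incomplete information (see [14]). In the language of verification, it is the synthesis problem for a concurrent multi-dimensional mean-payoff game with a single state.

For *convex* targets, Blackwell gave a criterion in terms of half-spaces. Many requirements are not convex: a system may be acceptable if it is either cheap and slow or expensive and fast. Such requirements give rise to finite unions of polytopes. Here Blackwell's criterion fails (Example 2). Hou [7] and Spinat [16] showed that a closed set is approachable exactly when it contains a so-called *B-set*. This condition quantifies over all closed subsets of the target, so it does not provide an algorithm.

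A related method is the one by which Gutierrez, Lin, Najib, Steeples and Wooldridge [5] analyse the core of mean-payoff games. They describe sets of payoffs by unions, projections and intersections of polyhedra, and certify that no coalition can improve on a payoff by means of complementary half-spaces. The description may be exponentially large, but each piece is small and can be guessed. We carry this guessing step over to approachability, where it gives the upper bound for convex targets in fixed dimension. In the non-convex case, we use polyhedral operations to *design* targets. Together with a protocol for storing data in running averages, this shows that no algorithm exists in general.

We obtain two groups of results, summarised in Figure 1.

1. Approachability of a finite union of rational polytopes is $\Pi^0_1$-complete, even in one fixed $64\times2$ game of dimension 7. Weak approachability is undecidable in one fixed game of dimension 8.
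2. Approachability of a polytope is $\forall\mathbb R$-complete, and it is coNP-complete in each fixed dimension $d\geq2$. Both lower bounds hold when the target is a single point.

**Related Work.** The closest work is that of Mannor and Tsitsiklis [9], who study convex polyhedral targets. They prove that checking approachability is NP-hard, even for a point, and that an approximate version can be solved in polynomial time in fixed dimension. Our results determine the exact complexity in both cases and address the non-convex case. Vieille [19] characterised weak approachability through differential games, and B-sets were related to such games in [1]. Neither description gives an exact decision procedure.

For turn-based games on graphs, conjunctions of mean-payoff thresholds are coNP-complete [18], and their Pareto sets are polyhedral [4]. Velner [17] proved that Boolean combinations of lim-inf and lim-sup thresholds are undecidable. His reduction uses the game graph to enforce the phases of a simulation, whereas our game has no states.

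We borrow three known devices: the encoding of Turing machines by affine maps of the plane [3, 8], the hardness of realising order types [10, 12], and the use of a single non-convex quadratic constraint to force variables to be almost Boolean [11, 13].

**Organisation.** Section 2 fixes notation and recalls the classical theorems. Section 3 develops the characterisations, and Section 4 applies them to the decision problems. Section 5 lists what remains open. Two reductions are deferred to the appendix.

## 2 Preliminaries

We write $\Delta(X)$ for the set of probability distributions on a finite set $X$. Unless stated otherwise, $\|\cdot\|$ is the maximum norm and $\mathrm{dist}$ is the corresponding distance.

**Polytopes and Targets.** A *polytope* is a non-empty bounded set $\{x: Ax\le b\}$, given by rational $A$ and $b$. A *target* is a non-empty finite union of polytopes. Projections of polytopes are polytopes, and can be computed by Fourier–Motzkin elimination.

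**Games.** A *game* of dimension $d$ is a map $r:I\times J\to\mathbb Q^d$, where $I$ and $J$ are the finite action sets of the *player* and the *opponent*. We extend $r$ bilinearly to mixed actions.

At each stage $n\geq1$, the two sides simultaneously choose actions $i_n$ and $j_n$, which both then observe. A *strategy* maps histories to mixed actions, and it is *pure* if it never randomises. We put
$$Z_n=\sum_{k=1}^n r(i_k,j_k),\qquad \bar r_n=Z_n/n .$$

**Solution Concepts.** Fix a target $T$ and let $\delta_n=\mathrm{dist}(\bar r_n,T)$. Below, $\sigma$ ranges over the player's strategies and $\tau$ over the opponent's. The target is

- *approachable* if $\ \exists\sigma\ \forall\varepsilon>0\ \exists n_0\ \forall\tau:\ \Pr_{\sigma,\tau}(\exists n\ge n_0:\delta_n\ge\varepsilon)<\varepsilon$;
- *weakly approachable* if $\ \forall\varepsilon>0\ \exists n_0\ \forall n\ge n_0\ \exists\sigma\ \forall\tau:\ \Pr_{\sigma,\tau}(\delta_n\ge\varepsilon)<\varepsilon$.

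The first property implies the second.

A non-empty closed set $B$ is a *B-set* if, for every $x\notin B$, there are a point $y\in B$ nearest to $x$ in the Euclidean norm and $p\in\Delta(I)$ such that $(x-y)\cdot(r(p,j)-y)\le0$ for all $j\in J$.

**Theorem 1** (Blackwell [2]; part 3 by Hou [7] and Spinat [16])**.**

1. *A closed convex set is approachable if and only if, for every $q\in\Delta(J)$, it meets $\{r(p,q):p\in\Delta(I)\}$.*
2. *Let $B$ be a compact B-set, and let $K$ bound the squared Euclidean diameter of $B\cup r(I\times J)$. Then $B$ is approachable, and some $\sigma$ ensures $\mathbb E_{\sigma,\tau}[\mathrm{dist}(\bar r_n,B)^2]\le K/n$ for all $n$ and $\tau$.*
3. *Every approachable closed set contains a B-set.*

**Example 2.** Let $I=J=\{0,1\}$ and $r(i,j)=(j,i)$. Consider
$$T=\big([0,\tfrac23]\times\{0\}\big)\cup\big([\tfrac13,1]\times\{1\}\big).$$
Every mixed action of the opponent has a reply with expected payoff in $T$, and yet $T$ is not approachable. A long block of $j=0$ forces the average close to $(0,0)$, and a much longer block of $j=1$ then forces it close to $(1,1)$. On the way, the second coordinate passes close to $\frac12$, far from $T$. Thus the way in which the average *travels* between the pieces of a target matters.

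**Complexity Classes.** The class $\Pi^0_1$ consists of the complements of recursively enumerable sets. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals, and $\forall\mathbb R$ consists of their complements. For a fixed number of variables, this theory is decidable in time polynomial in the number of polynomials, their degrees and their coefficient sizes [15].

## 3 Characterising approachability

We first describe the witnesses of non-approachability, for polytopes and then for arbitrary targets. We then construct the targets used in our main result.

**Half-Spaces and Polynomial Witnesses.** A polytope fails to be approachable precisely when the opponent can hold the expected payoff in a half-space that misses it.

**Lemma 3.** *A polytope $T$ is not approachable if and only if there are $\lambda\in\mathbb R^d$ and $q\in\Delta(J)$ such that*
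$$\lambda\cdot r(i,q)>\max_{x\in T}\lambda\cdot x\qquad\text{for all }i\in I.$$

*Proof.* Apply Theorem 1(1). Two compact convex sets are disjoint if and only if a hyperplane strictly separates them. ∎

As in [5], we split this condition into exponentially many pieces, each with a short description.

**Lemma 4.** *Fix $d$. For every game and polytope $T$ of dimension $d$, there is a family of systems of polynomial inequalities in $\lambda\in\mathbb R^d$ with the following properties. The systems have indices of polynomial length, each system is computable from its index in polynomial time, and $T$ is not approachable if and only if some system has a solution.*

*Proof.* Since $d$ is fixed, the vertices of $T$ can be listed in polynomial time. For a vertex $v$, consider the following constraints on $(q,z)\in\mathbb R^J\times\mathbb R$:
$$\sum_jq_j=1,\qquad q_j\ge0\ \ (j\in J),\qquad z\le\sum_j q_j\,\lambda\cdot(r(i,j)-v)\ \ (i\in I).\tag{1}$$

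An index consists of $v$ and a choice of $|J|$ of these inequalities. Read as equations, together with $\sum_j q_j=1$, they form a square linear system. Let $P(\lambda)$ be its determinant, and let $P_j(\lambda)$ be the numerator of $q_j$ in Cramer's rule. These polynomials have $d$ variables and degree at most $|J|+1$, so interpolation computes them in polynomial time. The system for this index is
$$P\ne0,\qquad PP_j\ge0,\qquad P\sum_jP_j\,\lambda\cdot(r(i,j)-v)>0,\qquad\lambda\cdot(v-v')\ge0,$$
for all $j\in J$, all $i\in I$ and all vertices $v'$ of $T$.

If $\lambda$ is a solution, then $\lambda$ and $q_j=P_j/P$ satisfy the condition of Lemma 3.

Conversely, take $\lambda$ from Lemma 3, and let the vertex $v$ maximise $\lambda\cdot x$ on $T$. The maximum of $z$ subject to (1) is finite and positive. The feasible set contains no line, so the maximum is attained at one of its vertices. That vertex is determined by the equation and $|J|$ tight inequalities, and $\lambda$ solves the system with this index. ∎

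**Finite Tests.** For general targets, non-approachability still has finite witnesses, although we shall see that their size has no computable bound. Let $K$ be a rational bound on the squared Euclidean diameter of $T\cup r(I\times J)$. Say that $T$ *passes test $N$* if some $\sigma$ satisfies $\mathbb E_{\sigma,\tau}[\delta_n^2]\le K/n$ for all $n\le N$ and all $\tau$.

**Lemma 5.** *Each test is decidable. A target is approachable if and only if it passes every test.*

*Proof.* Test $N$ concerns a finite game with perfect recall. By Kuhn's theorem, we may take $\sigma$ to be a mixture of pure strategies, and it suffices to consider pure $\tau$. Each possible value of $\delta_n$ is rational and is computable by linear programming. The test is therefore a linear feasibility problem.

An approachable target passes every test, by parts 3 and 2 of Theorem 1.

Conversely, the strategies that witness the successive tests form a decreasing sequence of non-empty closed subsets of a compact product of simplices. Hence one strategy $\sigma$ witnesses them all. For $k^2\le n<(k+1)^2$ we have $\delta_n\le\delta_{k^2}+2\sqrt K/k$. Markov's inequality gives
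$$\Pr\nolimits_{\sigma,\tau}(\delta_{k^2}\ge\varepsilon/2)\le \frac{4K}{\varepsilon^2k^2}.$$
This bound is summable in $k$ and independent of $\tau$, so $\sigma$ approaches $T$. ∎

**The Register Game.** We now fix a game $G$ of dimension 8. The opponent's actions are $0,1,2$. The player's actions are the 64 pairs $i=(i^1,i^2)$ with $i^1,i^2\in\{-7,7\}^3$. Payoffs consist of two blocks of four coordinates:
$$r(i,1)=(1,i^1;\ 0,\vec0),\qquad r(i,2)=(0,\vec0;\ 1,i^2),\qquad r(i,0)=\vec 0 .$$

We write block $j\in\{1,2\}$ of a vector $z\in\mathbb R^8$ as $(t_j,m_j,x_j)\in\mathbb R\times\mathbb R\times\mathbb R^2$. We also put
$$j'=3-j,\qquad g_j=|t_j-3t_{j'}|.$$

Each block is a *register*. In $Z_n$, the coordinate $t_j$ counts the plays of action $j$. The register stores the *datum* $x_j/t_j$ and the *flag* $m_j/t_j$. The player can change it only while the opponent plays $j$.

Let $R\subseteq[0,1]^2\times[0,1]^2$ be a non-empty finite union of polytopes. An *$R$-chain* is a sequence $c_0,c_1,\dots$ with $(c_\ell,c_{\ell+1})\in R$ for all consecutive terms.

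**Definition 6.** The set $T_R$ consists of the points $z\in[0,1]^8$ that satisfy the following conditions for both $j=1$ and $j=2$.

- **(T1)** $m_j\le3g_j$.
- **(T2)** There is $(u,v)\in R$ such that $\|x_{j'}-t_{j'}u\|$ and $\|x_j-3t_{j'}v\|$ are both at most $3(g_j+m_{j'})$.

The conditions are strongest at a *checkpoint*, where $g_j=0$. There, the flag of register $j$ must be zero. If the other flag is also zero, then the datum of register $j$ must be an $R$-successor of the other datum.

The flags are needed because a datum cannot be changed instantly. The opponent may interrupt an update and leave a meaningless value behind. A raised flag releases the player from supplying a successor for such a value.

**Lemma 7.** *The set $T_R$ is a target, and it is computable from $R$. If $z\in T_R$ and $0\le\theta\le1$, then $\theta z\in T_R$.*

*Proof.* For each $j$, choose the sign of $t_j-3t_{j'}$ and a polytope $\{w:Aw\le b\}$ of $R$. Replace $t_{j'}(u,v)$ by a new vector $w$ subject to $Aw\le t_{j'}b$. This is also correct when $t_{j'}=0$, because the polytope is bounded. All the conditions are now linear, and projecting away the new vectors gives a polytope. The set $T_R$ is the union of these polytopes over all choices.

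The last claim holds because (T1) and (T2) are positively homogeneous and $\vec 0\in T_R$. ∎

**Lemma 8.** *If there is an infinite $R$-chain, then some pure strategy ensures $\mathrm{dist}(\bar r_n,T_R)\le17/n$ on every play and at every stage.*

*Proof.* Let $H$ be the set of terms of an infinite chain $c_0,c_1,\dots$. Choose a map $\mathrm{next}:H\to H$ with $(c,\mathrm{next}(c))\in R$ for all $c\in H$. We define an ideal process that stays in the cone over $T_R$, and then round it.

*The ideal process.* Register $j$ has a count $t_j$ and a content $(\mu_j,\xi_j)\in[0,1]\times[0,1]^2$. It represents the block $(t_j,\,t_j\mu_j,\,t_j\xi_j)$. Let $\hat z_n$ be the vector represented after stage $n$. Initially both counts are 1 and both contents are $(0,c_0)$. We maintain the invariant
$$\mu_j<1\ \Longrightarrow\ \xi_j\in H.\tag{2}$$

The *goal* of register $j$ is $(0,\xi^*)$, where
$$\xi^*=\begin{cases}\mathrm{next}(\xi_{j'})&\text{if }\mu_{j'}<1,\\ c_0&\text{if }\mu_{j'}=1.\end{cases}$$
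The *route* to the goal is as follows. If $\xi_j\neq\xi^*$, first raise $\mu_j$ to 1, and then move $\xi_j$ along a straight line to $\xi^*$. Finally, lower $\mu_j$ to 0.

The route has length at most 3, and all of its points satisfy (2). While the goal is unchanged, the route from an intermediate point is the remainder of the original route.

When the opponent plays 0, nothing changes. When the opponent plays $j\in\{1,2\}$, we do two things in order:

1. If $t_j\ge t_{j'}$, advance the content of register $j$ along its route by length $6/t_j$, stopping if it reaches the goal. Otherwise, leave the content unchanged.
2. Increase $t_j$ by 1.

*Claim: whenever $t_j\ge2t_{j'}$, register $j$ is at its goal.*

Consider the last earlier moment at which the two counts were equal, and let $a$ be their value then. Such a moment exists, because the counts start equal and their difference changes by at most 1 per stage. The next stage was a play of $j$, and $t_j>t_{j'}$ has held ever since.

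Consequently, the content of register $j'$ has not changed since that moment, and neither has the goal of register $j$. Every play of $j$ in this period has advanced register $j$, and its count has grown from $a$ to at least $2a$. The total length available was at least
$$\sum_{t=a}^{2a-1}\frac6t\ge3,$$
which proves the claim.

*The ideal vector satisfies (T1) and (T2).* Fix $j$. There are three cases.

- Suppose $t_j<2t_{j'}$. Then $g_j>t_{j'}$, so $m_j\le t_j<2g_j$. For any $(u,v)\in R$, the two norms in (T2) are at most $t_{j'}$ and $3t_{j'}$ respectively, so both are at most $3g_j$.
- Suppose $t_j\ge2t_{j'}$ and $\mu_{j'}<1$. By the claim, $m_j=0$ and $(\xi_{j'},\xi_j)\in R$. For this pair, the first norm is 0 and the second is at most $g_j$.
- Suppose $t_j\ge2t_{j'}$ and $\mu_{j'}=1$. Again $m_j=0$, and now $m_{j'}=t_{j'}$. For any $(u,v)\in R$, the first norm is at most $t_{j'}$. The second is at most $\|(t_j-3t_{j'})\xi_j\|+3t_{j'}\|\xi_j-v\|\le g_j+3m_{j'}$.

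All coordinates of $\hat z_n$ lie in $[0,n+2]$. By homogeneity, $\hat z_n/(n+2)\in T_R$.

*Rounding.* Suppose a count goes from $t$ to $t+1$ while the content goes from $y$ to $y'$. The last three coordinates of the ideal block then increase by
$$(t+1)y'-ty=y'+t(y'-y),$$
which has norm at most 7.

For each of the six coordinates other than the counts, let $e$ be the sum of the actual increments so far minus the sum of the ideal increments so far. The player can compute $e$ from the history. She sets the corresponding entry of her action to $7$ if $e\le0$, and to $-7$ otherwise. By induction, $|e|\le14$ at all times.

Allowing for the initial vector $\hat z_0$, we get $\|Z_n-\hat z_n\|\le15$. Therefore
$$\Big\|\frac{Z_n}n-\frac{\hat z_n}{n+2}\Big\|\le\frac{15}n+\frac2n. \qquad ∎$$

**Lemma 9.** *If there is no infinite $R$-chain, then $T_R$ is not weakly approachable. Moreover, it is not approachable even if the opponent is restricted to actions 1 and 2.*

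*Proof.* Since $R$ is compact, there is $N$ such that no $R$-chain $c_0,\dots,c_N$ exists. Put $j_\ell=1$ for even $\ell$ and $j_\ell=2$ for odd $\ell$.

For an integer $a\ge1$, consider the following fixed *schedule*. The opponent first plays action 2 for $a$ stages. Then, for $\ell=0,\dots,N$, he plays $j_\ell$ until he has played it $3^{\ell+1}a$ times in total. Phase $\ell$ ends at stage $n_\ell=4\cdot3^\ell a$. Put $n=n_N$ and $z^\ell=Z_{n_\ell}/n$.

Whatever the player does, the tuple $(z^0,\dots,z^N)$ has the following properties.

- All coordinates lie in $[-7,7]$.
- In $z^\ell$, we have $t_{j_\ell}=3^{\ell+1-N}/4$ and $t_{j_\ell'}=3^{\ell-N}/4$.
- For $\ell<N$, block $j_\ell$ is the same in $z^\ell$ and $z^{\ell+1}$.

These properties define a compact set $Y$ of tuples, which does not depend on $a$.

Suppose that some tuple in $Y$ had all its members in $T_R$. Let $c_\ell$ be the datum $x_{j_\ell}/t_{j_\ell}$ of $z^\ell$. In $z^\ell$ we have $g_{j_\ell}=0$, so (T1) gives $m_{j_\ell}=0$. Block $j_\ell$ is unchanged in $z^{\ell+1}$, where $g_{j_{\ell+1}}=0$. Condition (T2) for $j_{\ell+1}$ therefore gives $(c_\ell,c_{\ell+1})\in R$. This contradicts the choice of $N$.

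By compactness, there is $\eta>0$, independent of $a$, such that every play following the schedule satisfies
$$\mathrm{dist}(z^\ell,T_R)\ge\eta\quad\text{for some }\ell\le N.\tag{3}$$

By Lemma 7, $\mathrm{dist}(\bar r_{n_\ell},T_R)\ge\mathrm{dist}(z^\ell,T_R)$. So on every such play, some average at a stage at least $4a$ is at distance at least $\eta$ from $T_R$. The schedule uses only actions 1 and 2, and $a$ is arbitrary. This proves the second assertion.

For the first assertion, fix a strategy of the player for horizon $n$. Against the schedule, some fixed $\ell$ satisfies the inequality in (3) with probability at least $1/(N+1)$. Let the opponent follow the schedule up to stage $n_\ell$ and play 0 afterwards. This does not change the distribution of $z^\ell$, and it makes $\bar r_n=z^\ell$. Hence $\Pr(\delta_n\ge\eta)\ge1/(N+1)$. Since $n$ can be arbitrarily large, $T_R$ is not weakly approachable. ∎

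Let $G'$ be the game obtained from $G$ by deleting the opponent's action 0 and the coordinate $t_2$. It is a $64\times2$ game of dimension 7. Let $T'_R$ be obtained by intersecting $T_R$ with the hyperplane $t_1+t_2=1$ and deleting $t_2$. This is a target: it contains the image of the point whose two blocks both equal $(\frac12,0,\vec0)$.

**Theorem 10.** *The following statements are equivalent.*

1. *There is an infinite $R$-chain.*
2. *$T_R$ is approachable in $G$.*
3. *$T_R$ is weakly approachable in $G$.*
4. *$T'_R$ is approachable in $G'$.*

*Proof.* Lemmas 8 and 9 show that the first three statements are equivalent.

If action 0 is never played, then both $\bar r_n$ and $\hat z_n/(n+2)$ lie in the hyperplane $t_1+t_2=1$. On this hyperplane, deleting $t_2$ is an isometry. So the proof of Lemma 8 shows that 1 implies 4, and the second assertion of Lemma 9 gives the converse. ∎

The strategy of Lemma 8 is pure and succeeds on every play. The opponent's moves in Lemma 9 are fixed in advance. Theorem 10 therefore remains true if strategies must be pure, or if either side sees the other's current action before moving, as in the Stackelberg variant of [9].

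## 4 Decision problems

Our main problem is the following.

> *Given:* A game $r$ and a target $T$.
> **Approachable:** Is $T$ approachable?

We define **Weakly-Approachable** in the same way. The lower bounds rest on a consequence of Hooper's theorem [6] that is essentially known [3, 8]. Appendix A.1 proves it in the form we need.

**Lemma 11.** *Given a non-empty finite union of polytopes $R\subseteq[0,1]^2\times[0,1]^2$, it is $\Pi^0_1$-hard to decide whether there is an infinite $R$-chain.*

**Theorem 12.** *Approachable is $\Pi^0_1$-complete, even for the fixed game $G'$. Weakly-Approachable is $\Pi^0_1$-hard, even for the fixed game $G$. In particular, both problems are undecidable.*

*Proof.* Membership in $\Pi^0_1$ is Lemma 5. By Lemma 7 and Theorem 10, the maps $R\mapsto T'_R$ and $R\mapsto T_R$ are computable reductions from the problem of Lemma 11. ∎

It follows that the B-sets in Theorem 1(3) cannot always be taken to be polyhedral, or even semi-algebraic.

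**Corollary 13.** *Some target that is approachable in $G'$ contains no semi-algebraic B-set.*

*Proof.* Fix a Boolean combination of polynomial inequalities with undetermined coefficients. The assertion that some choice of real coefficients defines a B-set contained in $T$ is a first-order sentence over the reals. It is therefore decidable, by Tarski's theorem.

If the corollary were false, enumerating these Boolean combinations would show that the approachable targets of $G'$ are recursively enumerable. This contradicts Theorem 12. ∎

We now turn to convex targets.

> *Given:* A game $r$ and a polytope $T=\{x:Ax\le b\}$.
> **Convex-Approachable:** Is $T$ approachable?

**Theorem 14.** *Convex-Approachable is $\forall\mathbb R$-complete. Hardness holds for $T=\{\vec0\}$ and payoffs in $\{-1,0,1\}^d$.*

*Proof.* By Theorem 1(1) and the minimax theorem, $T$ is not approachable if and only if there are $q\in\Delta(J)$ and $y\ge\vec0$ such that
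$$y\cdot(A\,r(i,q)-b)>0\quad\text{for all }i\in I.$$
This is an existential sentence of polynomial size.

For hardness, we use simple order type realisability, which is $\exists\mathbb R$-complete [10, 12]. An instance gives a sign $\chi_{abc}\in\{-1,1\}$ for all $1\le a<b<c\le m$. It asks whether there are points $(q_1,\lambda_1),\dots,(q_m,\lambda_m)\in\mathbb R^2$ such that
$$\chi_{abc}\big[(q_b-q_a)(\lambda_c-\lambda_a)-(q_c-q_a)(\lambda_b-\lambda_a)\big]>0\quad\text{for all }a<b<c.\tag{4}$$
Translating the $q$-coordinates and scaling them by a positive factor preserves (4). We may therefore require $q$ to be a probability distribution.

The left side of (4) is bilinear in $q$ and $\lambda$, with coefficients in $\{-1,0,1\}$. It thus equals $\lambda\cdot r(abc,q)$ for a game $r$ of dimension $m$ in which the player chooses a triple and the opponent chooses an index. By Lemma 3, the instance is realisable if and only if $\{\vec0\}$ is not approachable. ∎

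In fixed dimension the complexity drops, but the approximation in [9] cannot be made exact in polynomial time unless $\mathrm P=\mathrm{NP}$.

**Theorem 15.** *For every fixed $d\ge2$, Convex-Approachable in dimension $d$ is coNP-complete. Hardness holds for $T=\{\vec0\}$.*

*Proof.* To certify that $T$ is not approachable, guess an index from Lemma 4 and check that its system has a solution. The system has $d$ variables, so this check takes polynomial time [15]. The lower bound is a reduction from 3SAT, given in Appendix A.2. ∎

| Problem | Dimension | This paper | Previous work |
|---|---|---|---|
| Convex-Approachable | fixed, $d\ge2$ | coNP-complete (Thm. 15) | approximable in polynomial time [9] |
| Convex-Approachable | part of the input | $\forall\mathbb R$-complete (Thm. 14) | NP-hard [9] |
| Approachable | 7, or part of the input | $\Pi^0_1$-complete (Thm. 12) | non-effective characterisation [7, 16] |
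| Weakly-Approachable | 8, or part of the input | $\Pi^0_1$-hard (Thm. 12) | non-effective characterisation [19] |

**Figure 1.** Summary of results.

## 5 Concluding remarks

We have determined the complexity of approachability for polytopes and for finite unions of polytopes. For the former, separating half-spaces give witnesses in the manner of [5]. For the latter, the running average can serve as the memory of a computation, and an opponent with two actions can force that computation to proceed.

It is worth comparing this with [5], where non-convex unions of polyhedra also occur but all the problems studied are decidable. There, a single limit payoff is tested against the union. In approachability, the whole trajectory of averages must eventually stay close to it.

Three questions remain. We do not know whether Approachable is decidable in dimensions 2 to 6. We have not proved a matching upper bound for Weakly-Approachable. Finally, our reduction does not address Blackwell's notion of *excludability* for non-convex targets, in which the opponent must eventually keep the average away from the target at every stage.

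## A Appendix: Proofs

### A.1 Proof of Lemma 11

A configuration of a Turing machine consists of any state and any bi-infinite tape. It is *immortal* if the machine never halts from it. Hooper [6] showed that deciding whether a given machine has an immortal configuration is $\Pi^0_1$-hard. We may assume that the machine has at least one transition.

Number the states and tape symbols together as $0,\dots,b-1$, and put
$$\phi_\gamma(s)=\frac{2\gamma+s}{2b}.$$
These maps are injective, and they send $[0,1]$ onto pairwise disjoint subintervals of $[0,1]$.

We represent a configuration by two infinite words. The first lists the state, the scanned symbol and the tape to the right. The second lists the tape to the left, starting next to the head.

Consider a transition that, in state $q$ and reading $a$, writes $a'$ and enters state $q'$. If it moves right, we put into $R$ all pairs
$$\big((\phi_q\phi_a(s),\,t),\ (\phi_{q'}(s),\,\phi_{a'}(t))\big),\qquad s,t\in[0,1].$$
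If it moves left, we put into $R$, for every tape symbol $c$, all pairs
$$\big((\phi_q\phi_a(s),\,\phi_c(t)),\ (\phi_{q'}\phi_c\phi_{a'}(s),\,t)\big),\qquad s,t\in[0,1].$$
Each of these sets is a rational affine image of a square, and hence a polytope.

Encode an infinite word $\gamma_1\gamma_2\cdots$ by $\lim_n\phi_{\gamma_1}\cdots\phi_{\gamma_n}(0)$. The run from an immortal configuration then becomes an infinite $R$-chain.

Conversely, decode $s\in[0,1]$ into an infinite word $W(s)$ as follows. If $s=\phi_\gamma(s')$ for some $\gamma$ and some $s'\in[0,1]$, put $W(s)=\gamma W(s')$. Otherwise, let $W(s)$ consist of blanks. This is well defined, by injectivity and disjointness.

Given an infinite chain, decode both coordinates of each term. Replace by a blank every state symbol other than the leading symbol of the first word. By the definition of $R$, each resulting configuration is followed by its successor. The first one is therefore immortal. ∎

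### A.2 Proof of the lower bound in Theorem 15

It suffices to treat $d=2$, since further coordinates can be set to zero. Let $\Phi$ be a 3CNF formula with $n$ variables.

Introduce real unknowns $\xi=(x_1,\dots,x_n,y_1,\dots,y_n)$ and $\theta$. Define linear functions of $\xi$ by $t_{n+1}=s_{n+1}=0$ and
$$t_k=\frac{t_{k+1}+5x_k}6,\qquad s_k=\frac{s_{k+1}+10y_k+25x_k}{36}.$$
The *value* of a literal on variable $k$ is $x_k$ if it is positive and $1-x_k$ if it is negative. Put $\varepsilon=36^{-n}/4$, and consider the following system.

- **(a)** For every $k$: $\ 0<x_k<1$, $\ y_k>0$ and $\ y_k>x_k+t_{k+1}-1$.
- **(b)** In every clause, the values of the literals sum to more than $3/5$.
- **(c)** $\theta<t_1+\varepsilon$ and $s_1<\theta t_1+\varepsilon$.

Put $D_k=s_k-t_k^2$. Expanding the definitions gives
$$36D_k=D_{k+1}+10\,(y_k-x_kt_{k+1})+25\,x_k(1-x_k).\tag{5}$$

*If the system has a solution, then $\Phi$ is satisfiable.* By (a), every $t_k$ lies in $[0,1]$, and
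$$x_kt_{k+1}-y_k\le\min(x_k,1-x_k)\le2x_k(1-x_k).$$
Hence (5) gives $36D_k\ge D_{k+1}+5x_k(1-x_k)$, and so
$$D_1\ge5\sum_{k=1}^n36^{-k}x_k(1-x_k).$$

By (c), $D_1<2\varepsilon$. It follows that $x_k(1-x_k)<1/10$ for every $k$, so each $x_k$ is within less than $1/5$ of 0 or 1. By (b), every clause has a literal of value greater than $1/5$, and that value must then exceed $4/5$. Rounding $x$ therefore satisfies $\Phi$.

*If $\Phi$ is satisfiable, then the system has a solution with $\xi\in[0,2]^{2n}$.* Let $x\in\{0,1\}^n$ be a satisfying assignment. Put
$$y_k=x_kt_{k+1}=\max(0,\,x_k+t_{k+1}-1),\qquad\theta=t_1.$$
By (5), $D_1=0$, so (b) and (c) hold. Now move $x$ slightly into $(0,1)^n$, and take each $y_k$ slightly above the new value of the maximum. This makes (a) true, and the strict inequalities (b) and (c) persist.

*The game.* Add the inequality $1>0$ to the system. Every inequality now has the form
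$$f(\xi)+\theta g(\xi)>0,$$
where $f$ and $g$ are affine with coefficients of polynomial size.

The player has one action for each inequality. The opponent has actions $0,\dots,2n$, associated with the points $\xi^0=\vec0$ and $\xi^j=4n\,e_j$ for $j\geq1$. The payoff of an inequality against action $j$ is $(f(\xi^j),g(\xi^j))$. Against a mixed action $q$, the payoff is therefore $(f(\xi),g(\xi))$ with $\xi=\sum_jq_j\xi^j$. Every $\xi\in[0,2]^{2n}$ arises in this way.

By Lemma 3, $\{\vec0\}$ is not approachable if and only if there are $q$ and $\lambda$ such that $\lambda_1f(\xi)+\lambda_2g(\xi)>0$ for every inequality. The added inequality forces $\lambda_1>0$, so we can set $\theta=\lambda_2/\lambda_1$. By the two implications above, $\{\vec0\}$ is not approachable if and only if $\Phi$ is satisfiable. ∎
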